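\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Unirationality of quadric bundles of positive volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $k$ be a field of characteristic $\neq 2$ and
$$
\sum_{i,j=0}^n a_{ij}(t)\,x_ix_j=0,\qquad a_{ij}(t)\in k[t],
\eqno{(*)}
$$
a family of quadrics. Suppose that one member has a $k$-point. We look for a nonconstant substitution $t=f(u)$ after which $(*)$ has a nontrivial solution in $k(u)$. Such a substitution makes the total space of the family unirational over $k$.

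We work with families whose total space is a smooth quadric bundle $X\to\p^1$; see Definition \ref{qb.defn}. If $X$ has dimension $n$ and $\delta$ singular fibers, then its anticanonical volume is
$$
(-K_X)^n=(n-1)^{n-1}(4n-\delta);
$$
see \cite[Sec.2]{Mas}. For $n=2$, Koll\'ar and Mella \cite[Cor.8]{KM} proved that positive volume and a $k$-point together imply unirationality. Massarenti \cite{Mas} took up the same problem in higher dimensions and solved it for general quadric bundles of dimension $n\leq 5$. We solve it for every $n\geq 4$, with no generality assumption on the bundle or on the point.

\begin{thm}\label{vol.thm}
Let $k$ be a field of characteristic $\neq 2$ and $X\to \p^1$ a smooth quadric bundle over $k$ of dimension $n\geq 4$ such that $(-K_X)^n>0$. Then $X$ is unirational over $k$ iff it has a $k$-point.
\end{thm}

The bound $\delta\leq 4n-1$ suggested by the volume is not the true limit. We can allow $\delta$ to grow quadratically with the dimension.

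\begin{thm}\label{quad.thm}
Let $k$ be a field of characteristic $\neq 2$ and $X\to \p^1$ a smooth quadric bundle over $k$ of dimension $n\geq 6$ with
$$
\delta\leq \tfrac14n^2+3n-1
$$
singular fibers. Then $X$ is unirational over $k$ iff it has a $k$-point.
\end{thm}

For instance, this applies to every smooth divisor of bidegree $(d,2)$ in $\p^1\times\p^n$ once $n\geq\max\{6,4d-8\}$.

The substitution $t=f(u)$ is given by a short recursion. Its input is a sequence of polynomial vectors whose Gram matrix has a special shape. To find these vectors we pass to another birational model of $X$, and this takes up most of the paper.

Over number fields the condition on $k$-points is easy to decide.

\begin{cor}\label{nf.cor}
Let $k$ be a number field and $X$ as in Theorem \ref{vol.thm} or \ref{quad.thm}. Then $X$ is unirational over $k$ iff $X(k_v)\neq\emptyset$ for every real place $v$. This always holds if $\delta$ is odd.
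\end{cor}

Since $k$ can be a function field, we also get results over higher dimensional bases.

\begin{cor}\label{base.cor}
Let $k$ be a field of characteristic $0$ and $X\to\p^m$ a quadric bundle whose general fiber is a smooth quadric in $\p^n$ and whose discriminant is reduced of degree $\delta$. Assume that either $n\geq 4$ and $\delta\leq 4n-1$, or $n\geq 6$ and $\delta\leq \frac14n^2+3n-1$. If some smooth fiber has a $k$-point, then $X$ is unirational over $k$.
\end{cor}

\begin{say}[Connection with intersections of quadrics]
Substituting a polynomial vector $v$ into $(*)$ gives a polynomial $q(v)$, say of degree $e$. Fix a polynomial $p$ of degree $e-1$. The condition that $p$ divide $q(v)$ amounts to $e-1$ quadratic equations in the coefficients of $v$. For each solution, the remaining root of $q(v)$ is rational and gives a point of $X$.

For divisors of bidegree $(e,2)$, these intersections of quadrics are the fibers of a birational model described by Ottem \cite{Ott}. They were used to prove unirationality in \cite[Sec.3]{Mas}, for $e\leq 3$. We remove the equations one at a time by projecting from a point. This iterates the classical construction for two quadrics, for which see \cite[Prop.2.3]{CSS}.
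\end{say}

\section{Smooth quadric bundles}

\begin{defn}[Quadric bundles]\label{qb.defn}
Let $E$ be a vector bundle of rank $\rho=n+1$ on $\p^1$ and $q:E\to L:=\o(e)$ a generically nondegenerate quadratic form. Write $B$ for the symmetric bilinear form with $B(v,v)=q(v)$. The associated {\it quadric bundle} is
$$
\pi:X:=(q=0)\to\p^1,
$$
where $X$ lies in the bundle $\p(E)$ of lines in $E$. Quadric bundles over $\p^m$ are defined in the same way. The {\it discriminant} $\Delta$ is the divisor of $\det B$. Its degree is $\delta=\rho e-2\deg E$, so
$$
2\chi(E)=\rho(e+2)-\delta.
\eqno{(\ref{qb.defn}.1)}
$$
Replacing $(E,L)$ by $\bigl(E(j),L(2j)\bigr)$ does not change $X$. We can thus give $e$ any value of the appropriate parity.

Let $x\in E_a$ be a nonzero isotropic vector in a geometric fiber and $\tilde x$ a local section through $x$. We use $x$ also for the corresponding point of $X$. It is a {\it vertex} if $B(x,\cdot)=0$ on $E_a$. The bundle is {\it smooth} if $X$ is smooth over $k$. This holds iff $q(\tilde x)$ has a simple zero at $a$ for every vertex $x$, and also iff $\Delta$ is geometrically reduced. In this case there are $\delta$ singular geometric fibers, each of corank 1.
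\end{defn}

If $\pi$ has a section then $X$ is rational. By Tsen's theorem, this is always so for $n\geq 2$ when $k$ is algebraically closed. Over a local field, a $k$-point implies unirationality for every $\delta$; see \cite[Cor.1.8]{Kol}.

For other fields, the closest earlier results are those of \cite{Mas}. They concern general quadric bundles of positive volume over infinite fields, and give unirationality in three situations: when $n\leq 5$ and there is a $k$-point, when $\delta$ is odd and at most $3n+1$, and when $\delta$ is odd and $k$ is a number field.

Our argument needs $n\geq 4$. Thus $n=3$ is the only dimension where the positive volume problem is not fully settled; there \cite{Mas} treats the general bundles. The precise result that we prove is the following.

\begin{thm}\label{main.thm}
Let $k$ be a field of characteristic $\neq 2$ and $X\to\p^1$ a smooth quadric bundle given by $q:E\to\o(e)$, where $E$ has rank $\rho\geq 5$. Assume that
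\begin{enumerate}
\item $e\geq 3$, $\rho\geq 2e-3$ and $\delta\geq e+2$,
\item $\chi(E)\geq \rho$,
\item $\chi(E)\geq \binom e2+2$.
\end{enumerate}
If $X$ has a $k$-point then it is unirational over $k$.
\end{thm}

\begin{say}[Proof of Theorems \ref{vol.thm} and \ref{quad.thm}]
A proper unirational variety has a $k$-point by the Lang--Nishimura lemma. Conversely, assume that $X$ has a $k$-point, lying over $o\in\p^1(k)$.

If $\delta=0$ then $E\cong E^*\otimes L$. Either $E$ has a line bundle summand of degree $>e/2$, which is then isotropic, or all summands have degree $e/2$ and $q$ is a constant form. In both cases $\pi$ has a section.

If $0<\delta\leq\rho$, choose $m$ such that $\rho<m\delta\leq 2\rho$. We may assume that $k$ is infinite; see Paragraph \ref{setup.say}. Pull $X$ back by a general map $\p^1\to\p^1$ of degree $m$ that fixes $o$. The result is smooth, has a $k$-point, dominates $X$ and has $m\delta\leq 4n-1$ singular fibers. So we may assume that $\delta>\rho$.

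Twist $E$ such that $\frac n2<e\leq\frac n2+2$. Then (\ref{main.thm}.1) holds. By (\ref{qb.defn}.1), condition (\ref{main.thm}.3) says that
$$
\delta\leq g:=\rho(e+2)-e(e-1)-4=\tfrac14n^2+3n-1-\bigl(e-1-\tfrac n2\bigr)^2.
$$
In both theorems $\delta\leq\frac14n^2+3n-1\leq g+1$. Since $\delta\equiv\rho e\equiv g \pmod 2$, this gives $\delta\leq g$.

Condition (\ref{main.thm}.2) says that $\delta\leq\rho e$. For $n=4,5,6,7$ we have
$$
\rho e\geq 15,\ 18,\ 28,\ 32\qtq{and}\delta\leq 15,\ 18,\ 26,\ 32
$$
respectively; note that $\delta$ is even when $n=5$. For $n\geq 8$ we have $\rho e\geq\frac12(n+1)^2\geq\frac14n^2+3n-1$. Thus Theorem \ref{main.thm} applies. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{nf.cor}]
Let $v$ be a real place such that $X(k_v)\neq\emptyset$. Since $X$ is smooth, $\pi\bigl(X(k_v)\bigr)$ contains an open interval. If this holds at all real places, then weak approximation gives a smooth fiber over a $k$-point that is isotropic at every real place. It is a quadric in at least 5 variables, so it has a $k$-point by the Hasse--Minkowski theorem. If $\delta$ is odd then, at each real place, $\Delta$ has a real point and the vertex above it is real. \qed
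\end{say}

\begin{say}[Proof of Corollary \ref{base.cor}]
Let the given point lie over $o\in\p^m\setminus\Delta$. The generic line through $o$ is defined over a purely transcendental extension $k'/k$ and meets $\Delta$ transversally. The restriction of $X$ to this line is a smooth quadric bundle with a $k'$-point, and it has the same function field as $X$. It is unirational over $k'$ by Theorem \ref{vol.thm} or \ref{quad.thm}. \qed
\end{say}

\section{Rational multi-sections from chains}

\begin{say}[Set-up]\label{setup.say}
From now on $X$ is as in Theorem \ref{main.thm}. Unirationality over $k(t)$ implies unirationality over $k$, so we assume that $k$ is infinite. We also assume that $q$ is anisotropic over $k(\p^1)$, since otherwise $X$ is rational. In particular, $q$ is generically nondegenerate on every subbundle of $E$ that is defined over $k$.

Fix $x_0\in X(k)$, let $o:=\pi(x_0)$ and let $s\in H^0(\o(1))$ be an equation of $o$. After moving $x_0$ in its fiber, we are in one of two cases.
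\begin{enumerate}
\item[(R)] $x_0$ is not a vertex.
\item[(V)] $x_0$ is a vertex and it is the only $k$-point of its fiber.
\end{enumerate}
Set $r:=e-1\geq 2$ and $T:=H^0(\p^1,L)$. Thus $\dim T=r+2$.
\end{say}

\begin{defn}[Chains]\label{chain.defn}
Let $v_0,\dots,v_m\in H^0(E)$ be sections such that $v_0(o)$ spans $x_0$. Then $q(v_0)=sp$, where $p$ is a nonzero form of degree $r$. Define subspaces of $T$ by
$$
\Lambda_0:=p\cdot H^0(\o(1))\qtq{and}\Lambda_i:=\Lambda_{i-1}+k\cdot q(v_i).
$$
We call $v_0,\dots,v_m$ a {\it chain} if the following hold whenever the indices make sense.
\begin{enumerate}
\item $B(v_i,v_{i+1})\in\Lambda_i$.
\item $B(v_i,v_j)\in\Lambda_{i+1}$ for $j\geq i+2$.
\item $B(v_i,v_{i+2})\notin\Lambda_i$.
\item $q(v_i)\notin\Lambda_{i-1}$ for $0<i<m$.
\item $B(v_0,v_1)\notin k\cdot q(v_0)$ in case (R), and $q(v_1)(o)\neq 0$ in case (V).
\end{enumerate}
The chain is {\it closed} if $m\geq 1$ and $q(v_m)\in\Lambda_{m-1}$. If it is not closed, then $\Lambda_i$ has codimension $r-i$ in $T$ for every $i\leq m$.
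\end{defn}

\begin{prop}\label{chain.prop}
If there is a closed chain, then $X$ is unirational over $k$.
\end{prop}

Proof. Let $R$ be the local ring of $k[u]$ at $u=0$. By descending induction on $i=m-1,\dots,0$, we construct $R$-linear combinations $w_i$ of $v_i,\dots,v_m$ such that
$$
q(w_i)\in\Lambda_i\otimes R\qtq{and} w_i\equiv v_i+c_iu\,v_{i+1}\pmod{u^2},\quad c_i\in k^*.
\eqno{(\ref{chain.prop}.1)}
$$
Start with $w_{m-1}:=v_{m-1}+uv_m$. This works by (\ref{chain.defn}.1), since the chain is closed.

Given $w_{i+1}$, let $\psi:\Lambda_{i+1}\to k$ be a linear form with kernel $\Lambda_i$. Both $q(w_{i+1})$ and $B(v_i,w_{i+1})$ lie in $\Lambda_{i+1}\otimes R$, so we can set
$$
w_i:=v_i+\tau_iw_{i+1}\qtq{where}\tau_i:=-\frac{2\psi\bigl(B(v_i,w_{i+1})\bigr)}{\psi\bigl(q(w_{i+1})\bigr)}.
$$
The denominator is a unit by (\ref{chain.defn}.4). The numerator has a simple zero at $u=0$ by (\ref{chain.defn}.1) and (\ref{chain.defn}.3). Furthermore,
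$$
q(w_i)=q(v_i)+2\tau_iB(v_i,w_{i+1})+\tau_i^2q(w_{i+1})
$$
lies in $\Lambda_{i+1}\otimes R$ and is killed by $\psi$. This proves (\ref{chain.prop}.1).

For $i=0$ we get $q(w_0)=p\cdot\ell_u$, where $\ell_u$ is a linear form on $\p^1$ with coefficients in $R$ and $\ell_0=s$. We claim that $\ell_u$ is not proportional to $s$. In case (R), the coefficient of $u$ in $q(w_0)$ is $2c_0B(v_0,v_1)$, which is not a multiple of $sp$. In case (V), the value of $q(w_0)$ at $o$ is $\tau_0^2\,q(w_1)(o)\neq 0$.

Therefore the zero $f(u)\in\p^1\bigl(k(u)\bigr)$ of $\ell_u$ is nonconstant. It is not a zero of $p$, so it is a simple zero of $q(w_0)$. The value of $w_0$ at $f(u)$ is thus a nonzero isotropic vector. We conclude by the usual argument of Enriques. The generic fiber of the pull-back of $X$ by $f:\p^1\to\p^1$ is a smooth quadric with a rational point. Hence this pull-back is a rational variety, and it dominates $X$. \qed

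\section{Birational maps of quadric bundles}

\begin{say}[Elementary transformations]\label{el.say}
In this paragraph we work over $\bar k$. Let $x\in X$ lie over $a\in\p^1$. Choose a local parameter $z$ at $a$, a local trivialization of $L$ and a local section $\tilde x$ through $x$. Write $q(\tilde x)=cz+\cdots$. Enlarge $E$ at $a$ to $E^+:=E+\o\cdot\tilde x/z$ and consider the map
$$
\lambda_x:E^+\to \bar k,\qquad w+f\tilde x/z\ \mapsto\ 2B(w,\tilde x)(a)+cf(a).
$$
Up to a scalar, it does not depend on the choices. It is nonzero since $X$ is smooth at $x$. The {\it elementary transform} of $E$ with center $x$ is
$$
E_x:=\ker\lambda_x.
$$
The polar part of $q(w+f\tilde x/z)$ is $f(a)\lambda_x(w+f\tilde x/z)/z$, so $q$ is regular on $E_x$. Both $E$ and $E_x$ have colength 1 in $E^+$, hence they have the same degree and the same discriminant. Thus $E_x$ defines a smooth quadric bundle that is birational to $X$. We use two special cases.
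\begin{enumerate}
\item If $a\notin\Delta$ then we can choose $\tilde x$ with $c=0$. Then $E_x=E^-+\o\cdot\tilde x/z$, where $E^-\subset E$ is the subsheaf defined by $B(w(a),x)=0$.
\item If $x$ is a vertex then $E_x=E$.
\end{enumerate}

The construction works in families. Let $\Gamma\subset X\times\p^1$ be the graph of $\pi$. The sheaves $E^+$ form the preimage in $E(\Gamma)$ of the tautological line in $E(\Gamma)|_\Gamma$, and the $\lambda_x$ give a surjection from this preimage onto a line bundle on $\Gamma$. Therefore the $E_x$ form a vector bundle on $X\times\p^1$.

Transformations whose centers lie in different fibers can be performed simultaneously. For such a tuple $\mathbf x=(x_1,\dots,x_m)$, we denote the result by $E_{\mathbf x}$.
\end{say}

We build a chain one vector at a time. Between the steps we change $E$ by transformations that preserve the vectors already chosen.

\begin{defn}[Frames]\label{frame.defn}
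Let $v_0,\dots,v_{l-1}\in H^0(E)$ be sections over $k$ such that $v_0(o)$ spans $x_0$. Set
$$
\beta_j:=B(v_j,\cdot):E\to L_j:=L,
$$
with one exception: in case (V) we set $\beta_0:=B(v_0,\cdot)/s:E\to L_0:=L(-1)$. The $v_j$ form a {\it frame} of length $l$ if
$$
\beta:=(\beta_0,\dots,\beta_{l-1}):E\to L_0\oplus\cdots\oplus L_{l-1}
$$
is a surjection of sheaves. We use the following notation.
\begin{enumerate}
\item $M:=\ker\beta$, a subbundle of rank $\rho-l$.
\item $F\subset H^0(E)$ is the linear span of the $v_j$.
\item $Z$ is the divisor of $\beta_0(v_0)$. It is $(sp=0)$ in case (R) and $(p=0)$ in case (V). Thus $\deg Z\leq\deg L_j$ for every $j$.
\end{enumerate}
In case (V) we have $p(o)\neq 0$, since $X$ is smooth. We also allow the empty frame, for which $M=E$, $F=0$ and $Z=\emptyset$.

The vectors $v_j$ are linearly independent in every fiber of $E$. (Over $o$ in case (V), note that $v_0(o)$ spans the radical and the others are independent modulo the radical.) So they span a trivial subbundle, and this gives the following.
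\begin{enumerate}\setcounter{enumi}{3}
\item A global section of $E$ is orthogonal to $M$ iff it lies in $F$.
\end{enumerate}

A frame is {\it short} if $l\leq r-1$. By our assumptions, a short frame satisfies $\rho>2l$ and $\rank M\geq 3$. It also has the following property.
\begin{enumerate}\setcounter{enumi}{4}
\item If $q(v_j)(b)\neq 0$ for some $j$, then $q$ is not identically zero on $M_b$.
\end{enumerate}
Indeed, $M_b$ lies in $v_j(b)^\perp$, which has dimension $\rho-1$ and corank $\leq 1$. Its totally isotropic subspaces have dimension $\leq\rho/2<\rho-l$.
\end{defn}

\begin{defn}[General transforms]\label{gen.defn}
Fix a short frame. Let $Y$ be the smooth locus of $X\cap\p(M)$, with the fibers over $Z\cup\{o\}$ removed. The generic fiber of $Y\to\p^1$ is a smooth quadric of positive dimension, and by (\ref{frame.defn}.5) there are no vertical components. Thus $Y$ is geometrically irreducible. Let $Y_m\subset Y^m$ be the open set of tuples whose members lie in different fibers.

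A {\it transform} of $E$, relative to the frame, is a bundle $E_{\mathbf x}$ where $\mathbf x\in Y_m(\bar k)$ and $m\geq 0$. We say that a {\it general transform} has some property if, for every $m\gg 1$, the property holds on a dense open subset of $(Y_m)_{\bar k}$.

A transform agrees with $E$ near $Z\cup\{o\}$, and the $v_j$ form a frame for it. To see the latter, let $x\in Y$ and choose $\tilde x$ in $M$. Then $\lambda_x(v_j)=0$, so $v_j\in H^0(E_x)$. The map $\beta$ extends to $E^+$, with kernel $M^+:=M+\o\cdot\tilde x/z$. Since $Y$ is smooth at $x$, the map $\lambda_x$ is nonzero on $M^+$. Hence $E_x+M^+=E^+$, and $\beta$ is surjective on $E_x$.
\end{defn}

Call a property of transforms {\it open} if it holds on an open subset of $(Y_m)_{\bar k}$ for every $m$. Here we allow one further fiber, over a fixed point $b\in\p^1(\bar k)$, to be excluded from the centers.

The variety $Y$ may have no $k$-points. We get around this by taking conjugate centers supplied by a Weil restriction, as is done for conic bundles in \cite[Sec.7]{KM}.

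\begin{lem}\label{gen.lem}
Fix a short frame.
\begin{enumerate}
\item If $E$ has an open property, then so does $E_x$ for general $x\in Y$. If some transform has an open property, then so does a general transform.
\item Given finitely many properties of a general transform, there is a transform defined over $k$ that has all of them.
\end{enumerate}
\end{lem}

Proof. The set $Z\cup\{o,b\}$ has at most $e+1$ points and $\delta\geq e+2$. So there is a vertex $x^*$ that does not lie over this set. It belongs to $Y$. Assume that the property holds on a nonempty open subset of $Y_m$, and pick a point $\mathbf x$ of this subset that avoids the fiber of $x^*$. By (\ref{el.say}.2) we have $E_{(\mathbf x,x^*)}=E_{\mathbf x}$. Thus the property holds on a nonempty open subset of $Y_{m+1}$, which is dense. This proves (1).

The generic fiber of $Y\to\p^1$ has a point over $\bar k(\p^1)$ by Tsen's theorem. Purely inseparable extensions have odd degree, so by Springer's theorem \cite[VII.2.7]{Lam} it has a point over $k'(\p^1)$ for some finite separable extension $k'/k$. Then $Y_{k'}$ is rational over $k'$, and its Weil restriction $W$ is rational over $k$.

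Since $k$ is infinite, the $k$-points of $W^t$ are dense for every $t$. Over the separable closure, $W^t$ becomes $Y^m$ with $m=t[k':k]$, and a $k$-point becomes a tuple whose members are permuted by the Galois group. For $t\gg1$ we can choose such a tuple $\mathbf x$ in the required open set. The sheaf $E_{\mathbf x}$ is then Galois invariant, hence defined over $k$. \qed

\medskip

Replacing $E$ by a transform defined over $k$ changes neither the function field of $X$, nor the fiber over $o$, nor the assumptions of Theorem \ref{main.thm}. It also leaves the forms $B(v_i,v_j)\in T$ unchanged.

\section{Sections of a general transform}

\begin{say}[Sections with linear conditions]\label{lin.say}
We work over $\bar k$. Let $D$ be an effective divisor on $\p^1$ and $A\subset H^0(E|_D)$ a linear subspace. Set
$$
H^0(E,A):=\{w\in H^0(E): w|_D\in A\}
$$
and define $H^1(E,A)$ by the exact sequence
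$$
0\to H^0\bigl(E(-D)\bigr)\to H^0(E,A)\to A\to H^1\bigl(E(-D)\bigr)\to H^1(E,A)\to 0.
$$
The dimensions of these spaces are upper semicontinuous in families, and
$$
h^0(E,A)-h^1(E,A)=\chi(E)-\codim A.
\eqno{(\ref{lin.say}.1)}
$$
If $h^1(E,A)=0$, then $H^0(E)\to H^0(E|_D)/A$ is surjective, and $h^1$ also vanishes for every subspace containing $A$.

By Serre duality, $H^1(E,A)$ is dual to the space of maps $\phi:E\to\omega_{\p^1}(D)$ such that the residues of $\phi(\alpha)$ along $D$ sum to zero for every $\alpha\in A$. We call these the {\it cosections} of $(E,A)$. The same subspace $A$ can be used for any transform whose centers do not lie over $D$.
\end{say}

\begin{lem}\label{step.lem}
Let $x\in X$ lie over $a\notin\Delta\cup D$. Assume that there are a section $w\in H^0(E,A)$ with $B(w(a),x)\neq 0$ and a cosection $\phi$ with $\phi(x)\neq 0$. Then $h^1(E_x,A)=h^1(E,A)-1$.
\end{lem}

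Proof. We use (\ref{el.say}.1). Passing from $E$ to $E^-$ lowers $h^0$ by 1, because of $w$. By (\ref{lin.say}.1), it leaves $h^1$ unchanged. So $E$ and $E^-$ have the same cosections. The cosections of $E_x$ are those among them that vanish on $x$, and these form a hyperplane because of $\phi$. \qed

\begin{cor}\label{alt.cor}
Fix a short frame and a point $b\in\p^1(\bar k)$.
\begin{enumerate}
\item If the frame is empty and $D\leq o+b$, then a general transform $E'$ satisfies $h^0(E',A)=0$ or $h^1(E',A)=0$. The same holds for any fixed twist of $(E,A)$.
\item If the frame is not empty and $D\leq Z+b$, then a general transform $E'$ satisfies $H^0(E',A)\subset F$ or $h^1(E',A)=0$.
\end{enumerate}
\end{cor}

Proof. By Lemma \ref{gen.lem}, a general transform $E'$ has the smallest $h^1$ among all transforms with centers away from $D$. Suppose that it has a section that is not orthogonal to $M$ and a cosection that is nonzero on $M$. The general fiber of $Y$ is an irreducible quadric that spans the fiber of $M$. So Lemma \ref{step.lem} applies to a general $x\in Y$ and lowers $h^1$, which is impossible. This proves (1).

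Part (2) follows from (\ref{frame.defn}.4) and the next claim, which holds for every nonempty frame, short or not.
\begin{enumerate}\setcounter{enumi}{2}
\item If $D\leq Z+b$, then every nonzero cosection is nonzero on $M$.
\end{enumerate}
Indeed, a cosection that vanishes on $M$ factors through $\beta$, so it is given by maps $L_j\to\omega_{\p^1}(D)$. These are zero since $\deg\omega_{\p^1}(D)\leq\deg Z-1<\deg L_j$. \qed

\begin{say}[Evaluation maps]\label{ev.say}
Fix a nonempty short frame of length $l$, and a subspace $A\subset H^0(E|_Z)$ that contains $H^0(M|_Z)$ and all the $v_j|_Z$. Set
$$
U:=H^0(E,A)\qtq{and} h:=\chi(E)-\codim A-l.
$$
For $b\in\p^1(\bar k)$ consider the map
$$
\ev_b:U\to M_b^*\otimes L_b,\qquad w\mapsto B(w(b),\cdot)|_{M_b}.
$$
It vanishes on $F$. A section $w\in U$ defined over $k$ extends the frame iff $\ev_b(w)\neq 0$ for every $b$.

The kernel of $\ev_b$ has the form $H^0(E,A^b)$, where $A^b$ is obtained from $A$ by adding the requirement $w(b)\perp M_b$. Here $D=Z$ if $b\in Z$, and $D=Z+b$ otherwise. Set $c_b:=\codim A^b-\codim A$. Then
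$$
c_b\geq\rank M-1\geq 2\ \mbox{ if } b\notin Z,\qtq{and} c_b\geq\rank\bigl(q|_{M_b}\bigr)\ \mbox{ if } b\in Z.
\eqno{(\ref{ev.say}.1)}
$$
We use the same notation on the transforms of $E$.
\end{say}

\begin{prop}\label{gen.prop}
In the situation of Paragraph \ref{ev.say}, assume that $h\geq 0$.
\begin{enumerate}
\item A general transform $E'$ satisfies $h^1(E',A)=0$, hence $\dim U=l+h$.
\item For any fixed $b$, a general transform satisfies $\rank\ev_b=\min\{h,c_b\}$.
\item Assume that $h\geq 2$ and that $q|_{M_b}\neq 0$ for every $b\in Z$. Then, on a general transform, a general $w\in U$ satisfies $\ev_b(w)\neq 0$ for every $b$.
\end{enumerate}
\end{prop}

Proof. If $h^1(E',A)>0$ then $h^0(E',A)>l=\dim F$. So (1) follows from Corollary \ref{alt.cor}. Once (1) holds, (\ref{lin.say}.1) gives
$$
\rank\ev_b=c_b-h^1(E',A^b).
$$
This rank is at most $h$, with equality iff $\ker\ev_b=F$. Applying Corollary \ref{alt.cor} to $A^b$ gives (2).

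For (3), note that the vanishing of $h^1(E',A)$, together with the existence of a $w$ as required, is an open property. By Lemma \ref{gen.lem}, it is enough to find one transform that has it.

Take a transform $E'$ that satisfies (1) and has $\rank\ev_b\geq 2$ for some $b\notin Z$. Then the set $\Sigma$ of points where $\rank\ev_b\leq 1$ is finite. Let $x\in Y$ be a general point, lying over $a$. By Lemma \ref{gen.lem}.1, applied over $\bar k$ to $E'$, the bundle $E'_x$ still satisfies (1), its maps $\ev_b$ generically have rank $\geq 2$, and the ranks at the points of $\Sigma$ have not decreased. We check that on $E'_x$ every $\ev_b$ is nonzero.

First let $b\in\Sigma$ be a point where $\ev_b=0$ on $E'$. Then $H^0(E',A^b)=U\not\subset F$ and $h^1(E',A^b)=c_b>0$. By (\ref{alt.cor}.3) and Lemma \ref{step.lem}, the rank goes up to 1 on $E'_x$.

Next let $b\notin\Sigma$ and $b\neq a$. The hyperplane
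$$
U^-:=\{w\in H^0(E',A): B(w(a),x)=0\}
$$
is contained in $H^0(E'_x,A)$. The map $\ev_b$ is nonzero on $U^-$, since it has rank $\geq 2$ on $E'$.

Finally let $b=a$. The form on $M_a$ is nondegenerate, and the orthogonal projections of the values $w(a)$, for $w\in H^0(E',A)$, form a subspace $I\subset M_a$ of dimension $\geq 2$. If $\dim I=2$ then $x\notin I$, since $x$ is general and $\dim M_a\geq 3$. In all cases $I\cap x^\perp$ contains a vector that is not a multiple of $x$. This vector pairs nontrivially with $x^\perp\cap M_a$. Local sections of $M$ whose value at $a$ is orthogonal to $x$ belong to $E'_x$, so $\ev_a$ is nonzero on $U^-$.

Thus, on $E'_x$, all the $\ev_b$ have rank $\geq 1$ and all but finitely many have rank $\geq 2$. The union of their kernels is therefore not dense in $U$. \qed

\section{Construction of a closed chain}

By Proposition \ref{chain.prop}, Theorem \ref{main.thm} follows once we find a closed chain on some model of $X$. In each step below we use Lemma \ref{gen.lem}.2 to replace $E$ by a transform defined over $k$. Since $k$ is infinite, general sections can also be chosen over $k$.

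\begin{lem}\label{first.lem}
After a transformation over $k$, there is a frame $v_0$ of length 1.
\end{lem}

Proof. We use the empty frame. Let $G\subset E$ be the subsheaf of sections whose value at $o$ lies on the line $x_0$. By Corollary \ref{alt.cor}.1, applied to finitely many twists, we may assume that $E$ and $G$ are both {\it balanced}; that is, the degrees of their line bundle summands differ by at most 1.

By (\ref{main.thm}.2), $E$ is then globally generated and $\chi(G)=\chi(E)-\rho+1\geq 1$. In particular $h^1(G)=0$. So a general $v_0\in H^0(G)$ satisfies $v_0(o)\neq 0$ in $E_o$. It has no zeros elsewhere, since $G$ is either globally generated or a sum of copies of $\o$ and $\o(-1)$.

Let $b\in\Delta\setminus\{o\}$. Requiring the value at $b$ to lie in the radical imposes $\rho-1$ further conditions. By Corollary \ref{alt.cor}.1, we may assume that the sections of $G$ satisfying them form a space of dimension $\max\{0,\chi(G)-\rho+1\}<h^0(G)$. So $v_0(b)$ is not a vertex.

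Thus $\beta_0$ is surjective away from $o$. It is surjective at $o$ by assumption in case (R), and because $\beta_0(v_0)=p$ is nonzero at $o$ in case (V). \qed

\begin{say}[Extending a chain]\label{ext.say}
Let $v_0,\dots,v_{l-1}$ be both a frame and a chain that is not closed, where $1\leq l\leq r-1$. If $l\geq 2$, assume in addition that
$$
q(v_1)\mbox{ has no zeros on } Z.
\eqno{(\ref{ext.say}.1)}
$$
We show that, after a transformation over $k$, there is a $v_l$ such that $v_0,\dots,v_l$ is again a frame and a chain. If $l=1$ and $r\geq 3$, we also arrange (\ref{ext.say}.1).

Let $U\subset H^0(E)$ be defined by the conditions
$$
B(v_i,w)\in\Lambda_{i+1}\ \mbox{ for } i\leq l-2\qtq{and} B(v_{l-1},w)\in\Lambda_{l-1}.
\eqno{(\ref{ext.say}.2)}
$$
Restriction to $(p=0)$ identifies $T/\Lambda_0$ with $H^0(L|_{(p=0)})$, and in case (V) the form $s$ is invertible on $Z$. So these are linear conditions on $\beta(w)|_Z$. They are satisfied by $v_0,\dots,v_{l-1}$. Thus $U=H^0(E,A)$ for a subspace $A$ as in Paragraph \ref{ev.say}. Since $\beta$ is surjective,
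$$
\codim A=\sum_{i=0}^{l-2}(r-i-1)+(r-l+1)=\sum_{i=0}^{l-1}(r-i)-(l-1).
$$
Using $l\leq r-1$ and (\ref{main.thm}.3), we get
$$
h=\chi(E)-1-\sum_{i=0}^{l-1}(r-i)\geq\chi(E)-\binom{r+1}{2}\geq 2.
\eqno{(\ref{ext.say}.3)}
$$
For $b\in Z$ we have $q|_{M_b}\neq 0$. If $l\geq 2$ this follows from (\ref{ext.say}.1) and (\ref{frame.defn}.5). If $l=1$ then $M_b$ is a hyperplane, so $q|_{M_b}$ has rank $\geq\rho-3$.

By Proposition \ref{gen.prop}, we may therefore assume that $h^1(E,A)=0$ and that a general $v_l\in U$ extends the frame. Conditions (1), (2) and (4) of Definition \ref{chain.defn} hold by construction.

If $l\geq 2$, we still need $B(v_{l-2},v_l)\notin\Lambda_{l-2}$. If $l=1$ and we are in case (R), we need $B(v_0,v_1)\notin k\cdot q(v_0)$; equivalently, $\beta_0(v_1)|_Z\neq 0$. In both situations the sections to be avoided form $H^0(E,A')$, where $A'\subset A$ is a hyperplane that contains $H^0(M|_Z)$ and the $v_j|_Z$. By Proposition \ref{gen.prop}.1, on a general transform $H^0(E,A')$ is a hyperplane in $U$. So a general $v_l$ works.

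If $l=1$ and we are in case (V), then $\ev_o(v_1)\neq 0$ shows that $v_1(o)$ is not in the radical. The vertex is the only $k$-point of this fiber, so $q(v_1)(o)\neq 0$.

It remains to arrange (\ref{ext.say}.1) when $l=1$ and $r\geq 3$. In this case $\chi(E)\geq\rho$ and $\chi(E)\geq 2r+2$, so $h=\chi(E)-1-r\geq\rho/2$. Let $b\in Z$. Since $\rho\geq 5$, Proposition \ref{gen.prop}.2 allows us to assume that
$$
\rank\ev_b\geq\min\{\rho/2,\ \rho-3\}>\rho/2-1.
$$
Suppose that $q(w)(b)=0$ for every $w\in U$. Then the image of $U$ in $E_b$, taken modulo the radical, is totally isotropic, so it has dimension $\leq\rho/2$. It contains the nonzero class of $v_0(b)$, which is orthogonal to $M_b$. This gives $\rank\ev_b\leq\rho/2-1$, a contradiction. Thus a general $v_1\in U$ satisfies (\ref{ext.say}.1).
\end{say}

The last short frame has length $r-1$. For it we need one more general position statement.

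\begin{lem}\label{last.lem}
In Paragraph \ref{ext.say}, let $l=r-1$ and assume that the chain $v_0,\dots,v_{r-1}$ obtained there is not closed. Then, on a general transform relative to $v_0,\dots,v_{r-2}$, the map
$$
B(v,\cdot):U\to T/\Lambda_{r-2}\cong k^2
$$
is surjective for general $v\in U$.
\end{lem}

Proof. The vanishing of $h^1(\cdot,A)$, together with the existence of such a $v$, is an open property. So it is enough to find one transform that has it. We take $v=v_{r-1}$. The image of $B(v,\cdot)$ contains the nonzero class of $q(v)$. Hence $E$ itself works unless $B(v,U)\subset\Lambda_{r-1}$, which we now assume.

Let $\hat A\subset A$ be given by the extra condition $B(v,w)\in\Lambda_{r-1}$. It is a hyperplane, since $v_0,\dots,v_{r-1}$ is a frame. We have $H^0(E,\hat A)=U$, so $h^1(E,\hat A)=1$. Let $\phi$ be a nonzero cosection, and let $\hat M\subset M$ be the subbundle attached to this longer frame. It has rank $\geq 2$, and $\phi$ is nonzero on it by (\ref{alt.cor}.3).

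By (\ref{ext.say}.3), $\dim U\geq r+1$. Choose $w\in U$, defined over $k$, outside the span of $v_0,\dots,v_{r-1}$. Its orthogonal projection $w'$ to the generic fiber of $\hat M$ is nonzero by (\ref{frame.defn}.4). Since $q$ is anisotropic, $q(w')\neq 0$.

Let $a\in\p^1(\bar k)$ be a general point. We claim that there is an isotropic vector $x\in\hat M_a$ such that $\phi(x)\neq 0$ and $B(w(a),x)\neq 0$. If $\rank\hat M\geq 3$, this holds because the isotropic cone is irreducible and spans $\hat M_a$. If $\rank\hat M=2$, there are two isotropic lines. Neither is orthogonal to $w'(a)$, and $\phi$ is nonzero on at least one of them.

Now $x\in Y$, and $h^1(E_x,\hat A)=0$ by Lemma \ref{step.lem}. Hence $h^1(E_x,A)=0$ and there is a $y\in H^0(E_x,A)$ with $B(v,y)\notin\Lambda_{r-1}$. Since $x$ is orthogonal to $v(a)$, we also have $v\in H^0(E_x,A)$. The classes of $B(v,v)$ and $B(v,y)$ span $T/\Lambda_{r-2}$, so $E_x$ is the required transform. \qed

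\begin{say}[Proof of Theorem \ref{main.thm}]
Start with $v_0$ as in Lemma \ref{first.lem} and apply Paragraph \ref{ext.say} for $l=1,\dots,r-1$. If the chain becomes closed at any stage, here or below, then we are done by Proposition \ref{chain.prop}.

Otherwise keep $v_0,\dots,v_{r-2}$. Pass to a transform over $k$ that satisfies Lemma \ref{last.lem} as well as the properties used in Paragraph \ref{ext.say}, and choose a general $v_{r-1}\in U$ anew. We get a chain $v_0,\dots,v_{r-1}$ such that $h^1(E,A)=0$ and
$$
B(v_{r-1},\cdot):U\to T/\Lambda_{r-2}\quad\mbox{is surjective.}
\eqno{(**)}
$$

Since $h^1(E,A)=0$, there is a section $v_r$ such that
$$
B(v_i,v_r)\in\Lambda_{i+1}\ \mbox{ for } i\leq r-3\qtq{and}
B(v_{r-2},v_r)\equiv q(v_{r-1})\pmod{\Lambda_{r-2}}.
$$
Adding an element of $U$ to $v_r$ preserves these conditions. By $(**)$, we can thus also achieve $B(v_{r-1},v_r)\in\Lambda_{r-1}$. Then $v_0,\dots,v_r$ is a chain.

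If it is not closed, then $\Lambda_r=T$. Use $(**)$ once more to choose $v_{r+1}\in U$ with $B(v_{r-1},v_{r+1})\notin\Lambda_{r-1}$. Then $v_0,\dots,v_{r+1}$ is a chain, and it is closed since $q(v_{r+1})\in T=\Lambda_r$. By Proposition \ref{chain.prop}, $X$ is unirational over $k$. \qed
\end{say}

\begin{thebibliography}{CTSSD87}

\bibitem[CTSSD87]{CSS}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces, I}, J. Reine Angew. Math. \textbf{373} (1987), 37--107.

\bibitem[Kol99]{Kol}
J. Koll\'ar, \emph{Rationally connected varieties over local fields}, Ann. of Math. (2) \textbf{150} (1999), 357--367.

\bibitem[KM17]{KM}
J. Koll\'ar and M. Mella, \emph{Quadratic families of elliptic curves and unirationality of degree 1 conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem[Lam05]{Lam}
T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics, vol.~67, American Mathematical Society, 2005.

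\bibitem[Mas22]{Mas}
A. Massarenti, \emph{On the unirationality of quadric bundles}, arXiv:2204.08793.

\bibitem[Ott15]{Ott}
J. C. Ottem, \emph{Birational geometry of hypersurfaces in products of projective spaces}, Math. Z. \textbf{280} (2015), 135--148.

\end{thebibliography}

\end{document}
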